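\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal K}
\newcommand{\tp}{\mathrm{tp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremIntro}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Strong universal amalgamation for limit groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two nonabelian limit groups can be amalgamated, by existentially closed embeddings, along any two tuples of the same universal type. Hence the universal Fra\"{i}ss\'{e} limit of Kharlampovich, Myasnikov and Sklinos is $\forall$-homogeneous. The same holds when the free group is replaced by any finitely generated linear group or any virtually torsion-free hyperbolic group. For every hyperbolic group the limit exists and is homogeneous.

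We also construct a finitely generated equationally noetherian group for which amalgamation along tuples fails.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fra\"{i}ss\'{e}'s method \cite{Fr} builds a countable structure out of a class of finitely generated ones. The more freely the members of the class can be amalgamated, the more symmetric the result. Limit groups cannot be amalgamated along arbitrary subgroups. Kharlampovich, Myasnikov and Sklinos \cite{KMS} showed that they can be amalgamated along existentially closed ones, and deduced that the class $\mathcal F$ of nonabelian limit groups has a limit $G$ with respect to $\forall$-embeddings. This group is \emph{weakly $\forall$-homogeneous}: isomorphisms between its finitely generated existentially closed subgroups extend to automorphisms. That is not a criterion for two arbitrary tuples, or even two elements, to lie in the same orbit. They asked whether $\mathcal F$ is a \emph{strong} $\forall$-Fra\"{i}ss\'{e} class. This property is designed to make $G$ \emph{$\forall$-homogeneous}, meaning that the orbit of a tuple is determined by its universal type.

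Later work pointed to a negative answer. Free groups are homogeneous \cite{PS,OH11} and $\F_2$ is $\forall$-homogeneous \cite{Nies}, but Kharlampovich and Natoli \cite{KN} proved that $\F_n$ is not $\forall$-homogeneous for $n\geq 3$. They also answered the question negatively for the definition as it is literally worded in \cite{KMS}, which allows the two tuples to have different universal types. Such tuples can never be identified, so that answer leaves the $\forall$-homogeneity of $G$ undecided (see Remark \ref{readings}). In this paper ``strong'' always refers to tuples of equal universal type, and we prove that a difference of types is the only obstruction.

\begin{theoremIntro}\label{A}
The class $\mathcal F$ is a strong $\forall$-Fra\"{i}ss\'{e} class. Its limit $G$ has the following properties, which determine it among countable groups:
\begin{itemize}
\item the $\forall$-age of $G$ is $\mathcal F$;
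\item two tuples of $G$ lie in the same orbit of $\mathrm{Aut}(G)$ if and only if they satisfy the same universal formulas;
\item $G$ is the union of a $\forall$-chain of nonabelian limit groups.
\end{itemize}
\end{theoremIntro}

The second property is optimal: neither quantifier-free nor positive existential formulas determine the orbits (Proposition \ref{optimal}).

The proof uses none of the structure theory of limit groups, and it applies much more widely. For a finitely generated structure $\Gamma$, let $\K(\Gamma)$ be the class of finitely generated structures with the same universal theory as $\Gamma$. Thus $\mathcal F=\K(\F_2)$.

\begin{theoremIntro}\label{B}
If the quantifier-free formulas are stable in $\Gamma$ and $\K(\Gamma)$ is countable up to isomorphism, then $\K(\Gamma)$ is a strong $\forall$-Fra\"{i}ss\'{e} class and its limit is $\forall$-homogeneous. This applies to:
\begin{itemize}
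\item every finitely generated group that is linear over a field;
\item every virtually torsion-free hyperbolic group.
\end{itemize}
\end{theoremIntro}

With no assumption on torsion we obtain the following.

\begin{theoremIntro}\label{C}
For every hyperbolic group $\Gamma$, the class $\K(\Gamma)$ is a $\forall$-Fra\"{i}ss\'{e} class. Two tuples of its limit that satisfy the same $\exists\forall$-formulas lie in the same orbit. In particular the limit is homogeneous.
\end{theoremIntro}

The \emph{elementary} Fra\"{i}ss\'{e} limit of \cite{KMS} was extended to torsion-free hyperbolic groups by Guirardel, Levitt and Sklinos \cite[Theorem 11.5]{GLS}. Theorems \ref{B} and \ref{C} are counterparts for the universal limit. We do not know whether $\K(\Gamma)$ is strong when $\Gamma$ is hyperbolic but not virtually torsion-free.

All these groups are equationally noetherian, and this property alone gives countability and amalgamation over existentially closed subgroups (Proposition \ref{noethAP}). One would therefore like to have Theorem \ref{B} for all equationally noetherian groups. That statement is false.

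\begin{theoremIntro}\label{D}
There is a finitely generated equationally noetherian group $\Gamma$ such that $\K(\Gamma)$ does not have the strong $\forall$-amalgamation property.
\end{theoremIntro}

The idea behind Theorems \ref{A} and \ref{B} is that a failure of amalgamation produces the order property, in the sense of Shelah \cite{Sh}, for a quantifier-free formula. The closest precedent we know is due to Lachlan \cite{La}. For complete $\exists\forall$-axiomatizable relational theories, he used the stability of quantifier-free formulas to show that types in suitably saturated models are determined by existential types. Our Theorem \ref{stableAP} is a variation on that theme. For Theorem \ref{D} we code structures into small cancellation groups, an idea used by Harrison-Trainor and Ho \cite{HH}, and apply a criterion of Groves and Hull \cite{GH}.

\section{Preliminaries}

Structures are taken in a fixed countable language. Tuples are finite and may be empty.

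\subsection{Universal Fra\"{i}ss\'{e} limits}

We write $\tp_\forall^A(\bar a)$ for the set of universal formulas true of $\bar a$ in $A$. A \emph{$\forall$-embedding} is an embedding that preserves the universal type of every tuple. An inclusion is a $\forall$-embedding, written $A\leq_\forall B$, exactly when $A$ is existentially closed in $B$. The \emph{$\forall$-age} of a structure is the class of its finitely generated $\forall$-substructures, up to isomorphism.

An \emph{amalgam} of $(A,\bar a)$ and $(B,\bar b)$ is a structure $N$ together with $\forall$-embeddings $g:A\to N$ and $h:B\to N$ such that $g(\bar a)=h(\bar b)$. An amalgam can exist only if $\tp^A_\forall(\bar a)=\tp^B_\forall(\bar b)$.

\begin{definition}
Let $\K$ be a nonempty class of finitely generated structures that is countable up to isomorphism, and closed under isomorphisms and finitely generated $\forall$-substructures. It is a \emph{$\forall$-Fra\"{i}ss\'{e} class} if, for all $A,B\in\K$:
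\begin{itemize}
\item ($\forall$-JEP) $(A,\emptyset)$ and $(B,\emptyset)$ have an amalgam in $\K$;
\item ($\forall$-AP) if $\bar a$ and $\bar b$ are the images of a generating tuple of some $K\in\K$ under $\forall$-embeddings into $A$ and $B$, then $(A,\bar a)$ and $(B,\bar b)$ have an amalgam in $\K$.
\end{itemize}
It is a \emph{strong $\forall$-Fra\"{i}ss\'{e} class} if in addition:
\begin{itemize}
\item (strong $\forall$-AP) whenever $\tp^A_\forall(\bar a)=\tp^B_\forall(\bar b)$, the pairs $(A,\bar a)$ and $(B,\bar b)$ have an amalgam in $\K$.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Section 2.2]{KMS}}]\label{limit}
For a $\forall$-Fra\"{i}ss\'{e} class $\K$ there is, up to isomorphism, exactly one countable structure that has $\forall$-age $\K$, is weakly $\forall$-homogeneous, and is the union of a $\forall$-chain of members of $\K$.
\end{theorem}

This structure is the \emph{limit} of $\K$.

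\begin{lemma}\label{orbits}
Let $U$ be the limit of a $\forall$-Fra\"{i}ss\'{e} class $\K$. Let $A,B\leq_\forall U$ be finitely generated, with tuples $\bar a\in A$ and $\bar b\in B$. If $(A,\bar a)$ and $(B,\bar b)$ have an amalgam in $\K$, then $\bar a$ and $\bar b$ lie in the same orbit of $\mathrm{Aut}(U)$. Moreover, $U$ is $\forall$-homogeneous if and only if $\K$ has the strong $\forall$-AP.
\end{lemma}

\begin{proof}
Identify the amalgam with a $\forall$-substructure of $U$. By weak homogeneity its two embeddings $g,h$ extend to automorphisms of $U$, and $h^{-1}g$ takes $\bar a$ to $\bar b$. Every tuple of $U$ lies in a member of the chain, so the strong $\forall$-AP implies $\forall$-homogeneity.

Conversely, suppose $U$ is $\forall$-homogeneous, and take two pairs with the same universal type. We $\forall$-embed both in $U$ and move one by an automorphism so that the tuples coincide. Any member of the chain containing both images is an amalgam.
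\end{proof}

\begin{remark}\label{readings}
In \cite{KMS} the strong $\forall$-AP is phrased in terms of partial $\forall$-embeddings, and these are only required to preserve universal formulas in one direction. For total embeddings the other direction is automatic, but for partial maps it is not. Read literally, the property already fails for free abelian groups: both $2\mapsto 2$ and $2\mapsto 1$ are partial $\forall$-embeddings from $\Z$ to $\Z$, and $(\Z,2)$ and $(\Z,1)$ have no amalgam. The proof in \cite{KMS} that free abelian groups have the property works with tuples of equal universal type, as we do.

The counterexample in \cite[Section 3.3]{KN} concerns the literal reading. It involves an element that is a square in one of the two groups and not in the other, so it is consistent with Theorem \ref{A}.
\end{remark}

\subsection{Stability and equational noetherianity}

A \emph{ladder} of length $n$ for a formula $\varphi(\bar x,\bar y)$ consists of tuples $\bar a_1,\bar b_1,\dots,\bar a_n,\bar b_n$ such that $\varphi(\bar a_i,\bar b_j)$ holds if and only if $i>j$. A structure is \emph{quantifier-free stable} if each quantifier-free formula has ladders of only bounded length in it. By Ramsey's theorem it suffices to check this for atomic formulas. The absence of a ladder of a given length is a universal sentence, so the property passes to substructures and to all members of $\K(\Gamma)$.

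\begin{lemma}\label{linear}
A group that is linear over a field is quantifier-free stable.
\end{lemma}

\begin{proof}
Embed the group in some $SL_d(k)$. An equation $w(\bar x,\bar y)=1$ becomes a finite system of polynomial equations in the matrix entries, of degree at most $r$, say. Let $\mu(\bar x)\in k^D$ list all monomials of degree at most $r$ in the entries of $\bar x$. For fixed $\bar b$, the equation $w(\bar x,\bar b)=1$ says that $\mu(\bar x)$ lies in a certain linear subspace. So in a ladder, $\mu(\bar a_j)$ is not in the span of the $\mu(\bar a_i)$ with $i>j$. The length of the ladder is therefore at most $D$.
\end{proof}

A group is \emph{equationally noetherian} if every system of coefficient-free equations in finitely many variables is equivalent in it to a finite subsystem. Linear groups have this property \cite{BMR}, and so do all hyperbolic groups \cite{RW}. A family of homomorphisms \emph{discriminates} a group $L$ if each finite subset of $L$ is mapped injectively by one of them. The next lemma is well known; see \cite{BMR,OH07}.

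\begin{lemma}\label{noeth}
Let $\Gamma$ be a finitely generated equationally noetherian group and let $L,M\in\K(\Gamma)$.
\begin{enumerate}
\item Every system in finitely many variables with coefficients in $L$ is equivalent in $L$ to a finite subsystem.
\item The homomorphisms $L\to M$ discriminate $L$.
\item The class $\K(\Gamma)$ is countable up to isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
The equivalence of a system with a finite subsystem is expressed by universal sentences, so it passes from $\Gamma$ to all of $\K(\Gamma)$. Treating generators of $L$ as further variables gives (1).

Let $\Sigma$ be the set of all relations among a generating tuple of $L$, and let $\Sigma_0$ be an equivalent finite subsystem. Together with finitely many inequations true of the generators, $\Sigma_0$ is solvable in $L$, hence in $M$. This gives (2). If two members of $\K(\Gamma)$ give the same $\Sigma_0$, then each satisfies the relations of the other. This gives (3).
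\end{proof}

\section{Amalgamation}

We first show that every failure of amalgamation is witnessed by one quantifier-free formula.

\begin{lemma}\label{separation}
Let $A$ and $B$ be structures generated by tuples $\bar u$ and $\bar v$, and let $\bar a\in A$ and $\bar b\in B$ be tuples of the same length. Then one of the following holds.
\begin{enumerate}
\item The pairs $(A,\bar a)$ and $(B,\bar b)$ have an amalgam generated by the images of $A$ and $B$.
\item There is a quantifier-free formula $\varphi(\bar z,\bar x,\bar y)$ such that
\[
A\models\forall\bar y\,\varphi(\bar a,\bar u,\bar y)\qquad\text{and}\qquad B\models\forall\bar x\,\neg\varphi(\bar b,\bar x,\bar v).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take variables $\bar z,\bar x,\bar y$ of the same lengths as $\bar a,\bar u,\bar v$, and consider the Stone space of complete quantifier-free types in these variables. Let $S_A$ be the closure of the set of types of the tuples $(\bar a,\bar u,\bar d)$ with $\bar d\in A$. Let $S_B$ be the closure of the set of types of the tuples $(\bar b,\bar d,\bar v)$ with $\bar d\in B$. If $S_A$ and $S_B$ are disjoint, then a clopen set contains $S_A$ and misses $S_B$, and this is (2).

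Otherwise take $p\in S_A\cap S_B$, and let $N$ be a structure generated by a realization $(\bar c,\bar u',\bar v')$ of $p$. Every formula of $p$ is satisfied in $A$ by some $(\bar a,\bar u,\bar d)$. Hence $(\bar c,\bar u')$ has the same quantifier-free type as $(\bar a,\bar u)$, and $\bar u\mapsto\bar u'$ extends to an embedding $g:A\to N$ with $g(\bar a)=\bar c$.

Suppose that $N\models\theta(\bar u',\bar w)$ with $\theta$ quantifier-free. Write $\bar w=\bar\tau(\bar c,\bar u',\bar v')$ for a tuple of terms $\bar\tau$. Then $\theta(\bar x,\bar\tau(\bar z,\bar x,\bar y))$ belongs to $p$, so $A\models\theta(\bar u,\bar\tau(\bar a,\bar u,\bar d))$ for some $\bar d\in A$. Thus $g$ is a $\forall$-embedding. In the same way $\bar v\mapsto\bar v'$ extends to a $\forall$-embedding $B\to N$ taking $\bar b$ to $\bar c$, and (1) holds.
\end{proof}

If $A\in\K(\Gamma)$, then the amalgam in (1) also belongs to $\K(\Gamma)$, since it is finitely generated and $A$ is existentially closed in it.

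\begin{theorem}\label{stableAP}
Let $\Gamma$ be a finitely generated quantifier-free stable structure. Then $\K(\Gamma)$ has the strong $\forall$-AP. If $\K(\Gamma)$ is countable up to isomorphism, it is a strong $\forall$-Fra\"{i}ss\'{e} class.
\end{theorem}

\begin{proof}
Let $A,B\in\K(\Gamma)$ and $\tp_\forall^A(\bar a)=\tp_\forall^B(\bar b)$. Suppose that there is no amalgam in $\K(\Gamma)$, and take $\varphi,\bar u,\bar v$ as in Lemma \ref{separation}(2). We show by induction on $n$ that $A$ contains tuples $\bar x_1,\bar y_1,\dots,\bar x_n,\bar y_n$ such that
\[
\varphi(\bar a,\bar x_i,\bar y_j)\ \text{ holds if and only if }\ i>j. \tag{$*$}
\]
There is nothing to prove for $n=0$.

Given such tuples, put $\bar x_{n+1}=\bar u$. Since $A\models\forall\bar y\,\varphi(\bar a,\bar u,\bar y)$, condition $(*)$ now holds for $i\leq n+1$ and $j\leq n$. The existence of such a configuration is an existential statement about $\bar a$. So $B$ contains one as well, with $\bar b$ in place of $\bar a$. In $B$ we put $\bar y_{n+1}=\bar v$. Since $B\models\forall\bar x\,\neg\varphi(\bar b,\bar x,\bar v)$, we obtain $(*)$ over $\bar b$ for all $i,j\leq n+1$. This is an existential statement about $\bar b$, so it holds of $\bar a$ in $A$, completing the induction.

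Thus $\varphi$, with its variables grouped as $(\bar z,\bar x)$ and $\bar y$, has arbitrarily long ladders in $A$. This contradicts quantifier-free stability, and the strong $\forall$-AP follows.

The $\forall$-AP is a special case. So is the $\forall$-JEP, because all members of $\K(\Gamma)$ have the same universal theory. Finally, $\K(\Gamma)$ is clearly closed under finitely generated $\forall$-substructures.
\end{proof}

Over a common existentially closed subgroup the ladder can be made infinite, and then noetherianity is enough. In the language of \cite{BMR}, the next result reflects the irreducibility of a product of irreducible algebraic sets.

\begin{proposition}\label{noethAP}
If $\Gamma$ is a finitely generated equationally noetherian group, then $\K(\Gamma)$ has the $\forall$-AP.
\end{proposition}

\begin{proof}
Let $K\leq_\forall A$ and $K\leq_\forall B$ be in $\K(\Gamma)$, and let $\bar a$ generate $K$. Suppose that Lemma \ref{separation}(2) holds for $(A,\bar a)$ and $(B,\bar a)$. We choose tuples $\bar x_1,\bar y_1,\bar x_2,\dots$ in $K$ satisfying $(*)$. The finitely many conditions on $\bar x_n$ are satisfied by $\bar u$ in $A$, and hence by a tuple of $K$. Likewise the conditions on $\bar y_n$ are satisfied by $\bar v$ in $B$, and hence in $K$.

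By Ramsey's theorem we may pass to an infinite subsequence on which the truth of each equation of $\varphi$ at $(\bar a,\bar x_i,\bar y_j)$, for $i\ne j$, depends only on whether $i<j$. Some equation $w=1$ must distinguish the two cases. If it holds for $i<j$, then the system $\{w(\bar a,\bar x_i,\bar y)=1\}_{i\geq1}$ in the variables $\bar y$ is not equivalent in $K$ to a finite subsystem. If it holds for $i>j$, the same is true of $\{w(\bar a,\bar x,\bar y_j)=1\}_{j\geq 1}$. Both contradict Lemma \ref{noeth}(1).
\end{proof}

\begin{proposition}\label{EA}
Suppose that $\K(\Gamma)$ is a $\forall$-Fra\"{i}ss\'{e} class with limit $U$. Then two tuples of $U$ that satisfy the same $\exists\forall$-formulas lie in the same orbit.
\end{proposition}

\begin{proof}
Choose finitely generated $A,B\leq_\forall U$ containing the tuples $\bar a,\bar b$. If Lemma \ref{separation}(2) held, then the formula $\exists\bar x\forall\bar y\,\varphi(\bar z,\bar x,\bar y)$ would be true of $\bar a$ and false of $\bar b$ in $U$. So there is an amalgam in $\K(\Gamma)$, and Lemma \ref{orbits} applies.
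\end{proof}

\section{The class of limit groups}

The nonabelian limit groups are the finitely generated groups with the universal theory of $\F_2$ \cite{Rem}.

\begin{proof}[Proof of Theorem \ref{A}]
The group $\F_2$ is linear. By Lemmas \ref{linear} and \ref{noeth} and Theorem \ref{stableAP}, the class $\mathcal F=\K(\F_2)$ is a strong $\forall$-Fra\"{i}ss\'{e} class. Its limit $G$ is $\forall$-homogeneous by Lemma \ref{orbits}. A $\forall$-homogeneous group is weakly $\forall$-homogeneous, so uniqueness follows from Theorem \ref{limit}.
\end{proof}

The amalgamation can be stated without logic.

\begin{corollary}
Let $L,M$ be nonabelian limit groups with tuples $\bar a\in L$ and $\bar b\in M$. Suppose that the homomorphisms $(L,\bar a)\to(M,\bar b)$ discriminate $L$, and that the homomorphisms $(M,\bar b)\to (L,\bar a)$ discriminate $M$. Then $L$ and $M$ embed, with $\bar a=\bar b$, in a limit group that is discriminated both by its retractions onto $L$ and by its retractions onto $M$.
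\end{corollary}

\begin{proof}
The hypothesis implies that $\bar a$ and $\bar b$ satisfy the same existential formulas, so there is an amalgam $N\in\mathcal F$. A limit group is discriminated by its retractions onto any finitely generated existentially closed subgroup \cite[Section 3.2]{KMS}.
\end{proof}

We now check that the homogeneity of $G$ cannot be improved.

\begin{proposition}\label{optimal}
There are two nontrivial elements of $G$ that satisfy the same quantifier-free formulas and the same positive existential formulas, but lie in different orbits.
\end{proposition}

\begin{proof}
Take $\F_2=\langle e_1,e_2\rangle\leq_\forall G$ and put $u=e_1^2e_2^3$. Both $e_1$ and $u$ have infinite order, so they have the same quantifier-free type. Some endomorphism of $\F_2$ takes $e_1$ to $u$, and the endomorphism $e_1\mapsto e_1^{-1}$, $e_2\mapsto e_1$ takes $u$ to $e_1$. So they satisfy the same positive existential formulas in $\F_2$, and hence in $G$.

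The formula $\exists y,z\,(x=y^2z^3\wedge[y,z]\neq1)$ is true of $u$. If it were true of $e_1$ in $G$, there would be witnesses $y,z\in\F_2$. They would freely generate a subgroup, in which $e_1$ is primitive by Kurosh's theorem. Then $\langle y,z\mid y^2z^3\rangle$ would be cyclic, whereas it maps onto $S_3$.
\end{proof}

\section{Linear groups and hyperbolic groups}

\subsection{Strong amalgamation}

\begin{proof}[Proof of Theorem \ref{B}]
The general statement is Theorem \ref{stableAP} together with Lemma \ref{orbits}. The groups listed are equationally noetherian, so their classes are countable by Lemma \ref{noeth}. Linear groups are quantifier-free stable by Lemma \ref{linear}.

Let $\Gamma$ be hyperbolic, with a torsion-free subgroup $\Gamma_0$ of index $n$. By Sela's theorem \cite{Sela}, the theory of a torsion-free hyperbolic group is stable. The wreath product $\Gamma_0^n\rtimes S_n$ is interpretable in $\Gamma_0$ (or finite), so it is stable too. It contains a copy of $\Gamma$, which is therefore quantifier-free stable.
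\end{proof}

\subsection{Arbitrary hyperbolic groups}

Let $\Gamma$ be a non-elementary hyperbolic group. For a non-elementary subgroup $H$, let $E(H)$ be the largest finite subgroup of $\Gamma$ normalized by $H$. We use the following standard consequence of Olshanskii's lemmas.

\begin{lemma}[{\cite[Sections 2 and 3]{Ol}}]\label{bigpowers}
Let $H\leq\Gamma$ be non-elementary and let $S\subset\Gamma\setminus E(H)$ be finite. There is an element $h\in H$ of infinite order whose maximal elementary subgroup is disjoint from $S$. For such $h$ and any $g_1,\dots,g_r\in S$, the word length of $h^{n_0}g_1h^{n_1}\cdots g_rh^{n_r}$ tends to infinity with $\min_i|n_i|$.
\end{lemma}

\begin{proposition}\label{JEP}
The class $\K(\Gamma)$ has the $\forall$-JEP.
\end{proposition}

\begin{proof}
Put $E=E(\Gamma)$, and let $m$ be the largest order of a finite subgroup of $\Gamma$. A subgroup of order $m$ contains every finite subgroup that it normalizes. Hence the intersection of all subgroups of order $m$ is $E$, and some $k$ of them already intersect in $E$.

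In any group, call a $k$-tuple of subgroups of order $m$ a \emph{frame} if its intersection has order $|E|$. In $\Gamma$ frames exist, and the intersection of any frame is normal and lies in every subgroup of order $m$. These facts are expressed by existential and universal sentences. So in each $L\in\K(\Gamma)$ frames exist, and they all have the same intersection $E_L$, which is normal in $L$. A homomorphism $L\to M$ in $\K(\Gamma)$ that is injective on the union of a frame maps $E_L$ isomorphically onto $E_M$.

Let $L,M\in\K(\Gamma)$. By Lemma \ref{noeth}(2) and the pigeonhole principle, there is an isomorphism $\theta:E_M\to E_L$ whose extensions $M\to L$ discriminate $M$. There is also an isomorphism $\theta':E_L\to E_M$ whose extensions $L\to M$ discriminate $L$. If $\theta\theta'$ has order $q$, then $\theta^{-1}=\theta'(\theta\theta')^{q-1}$. Composing homomorphisms, we see that the extensions of $\theta^{-1}$ discriminate $L$. Let
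\[
N=L*_{E_L=E_M}M,
\]
where the identification is $\theta$. We claim that $N$ is discriminated by its retractions onto $L$. This implies $L\leq_\forall N$, and by symmetry $M\leq_\forall N$, which proves the proposition.

Consider finitely many elements of $N\setminus L$. Write each as $l_0m_1l_1\cdots m_rl_r$ with $r\geq1$, where $m_i\in M\setminus E_M$, $l_i\in L$, and $l_i\notin E_L$ for $0<i<r$. Choose $f:M\to L$ extending $\theta$ with all $f(m_i)\notin E_L$.

Since finite subgroups of $\Gamma$ have bounded order, its elementary subgroups satisfy a common law $[x^d,y^d]=1$. This law fails in $\Gamma$, hence in $L$. By Lemma \ref{noeth}(2) we can therefore choose $\phi:L\to\Gamma$ such that $\phi(L)$ is non-elementary, $\phi$ is injective on the union of a frame, and the elements $\phi f(m_i)$ and $\phi(l_i)$, $0<i<r$, lie outside $E$. As $\phi(L)$ contains a frame, $E(\phi(L))=E$.

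Apply Lemma \ref{bigpowers} to $\phi(L)$ and these elements, and lift the resulting element to $h\in L$. Replacing $h$ by a power, we may assume that it centralizes $E_L$. Let $\pi_n:N\to L$ be the retraction given on $M$ by $x\mapsto h^nf(x)h^{-n}$. By Lemma \ref{bigpowers}, for large $n$ the map $\phi\pi_n$ kills none of the given elements. Since $\pi_n$ is also injective on $L$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Elementary hyperbolic groups are linear, so Theorem \ref{B} applies to them. For the others, $\K(\Gamma)$ is a $\forall$-Fra\"{i}ss\'{e} class by Lemma \ref{noeth} and Propositions \ref{noethAP} and \ref{JEP}. The statement on orbits is Proposition \ref{EA}.
\end{proof}

\section{Equationally noetherian groups}

This section proves Theorem \ref{D}. We first find a counterexample among structures with two unary functions $s,t$, written on the right, and a binary relation $R$. We then transfer it to groups. Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. A star denotes the ultrapower, and ``almost all'' refers to $\omega$.

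\subsection{Two trees}

Let $T$ be the set of words
\[
s^{n_1}\,t\,s^{n_2}\,t\cdots t\,s^{n_r},\qquad r\geq1,\quad n_1>n_2>\dots>n_r\geq0 .
\]
It is closed under taking prefixes. Let $o$ be the empty word. A word of $T$ is a \emph{node} if it is empty or ends in $t$. Words in $s,t$ act on $T\cup\{\infty\}$: we put $x\cdot u=xu$ if $x\in T$ and $xu\in T$, and $x\cdot u=\infty$ otherwise.

For $e\in\{0,1\}$, let $X_e$ be the structure on $T\cup\{\infty\}$ in which $R(x,y)$ holds in the following two cases:
\begin{itemize}
\item $y=\infty$;
\item $x$ and $y$ are nodes, $x$ is a prefix of $y$, and the number of letters $t$ in $y$ is congruent to $e$ modulo $2$.
\end{itemize}
Both structures are generated by $o$, and
\begin{equation}\label{tops}
\begin{aligned}
X_1&\models\neg R(o,o)\ \wedge\ \forall y\,\bigl(R(y,y)\to R(o,y)\bigr),\\
X_0&\models R(o,o)\ \wedge\ \forall x\,\bigl(R(x,o)\to x=o\bigr).
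\end{aligned}
\end{equation}

\begin{lemma}\label{mutual}
The structure $X_e$ embeds in $X_{1-e}^*$.
\end{lemma}

\begin{proof}
Send $\infty$ to $\infty$, and send $x\in T$ to the class of the sequence $(s^ntx)_n$. For large $n$, a word $x$ lies in $T$ if and only if $s^ntx$ does. The map respects nodes and prefixes in both directions, and it adds one letter $t$.
\end{proof}

\begin{lemma}\label{treenoeth}
Let $\alpha_1,\dots,\alpha_k\in X_e^*$, with $\alpha_j=(\alpha_j^i)_i$, and let $Y$ be the substructure they generate. For almost all $i$ there is a homomorphism $Y\to X_e$ taking each $\alpha_j$ to $\alpha_j^i$.
\end{lemma}

\begin{proof}
We regard the elements of $T^*$ as possibly nonstandard words. The letters $u,v$ denote standard words. We claim that almost all $i$ satisfy the following conditions, for all $j,l$.
\begin{itemize}
\item[(a)] If $\alpha_j\neq\infty$, then $\alpha_j^i\neq\infty$, the word $\alpha_j^i$ is a node exactly when $\alpha_j$ is, and the two have the same parity of letters $t$.
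\item[(b)] For every $u$, if $\alpha_j\cdot u=\infty$ then $\alpha_j^i\cdot u=\infty$.
\item[(c)] Suppose that $\alpha_l=\alpha_jz$ as words. If $z$ is standard, then $\alpha_l^i=\alpha_j^iz$. If $z$ is nonstandard and $u$ is a prefix of $z$ that is empty or ends in $t$, then $\alpha_j^iu$ is a prefix of $\alpha_l^i$.
\end{itemize}
Condition (a) is finite, so it holds by \L{}o\'s's theorem.

For (b), let $x=s^{n_1}t\cdots ts^{n_r}\in T$, and put $n_0=\infty$. Whether $xu\in T$ depends only on $u$ and on the two numbers $n_r$ and $n_{r-1}-n_r$, and it is preserved when these numbers increase. For $\alpha_j$, each of the two numbers is either standard, and then takes that value for almost all $i$, or exceeds every standard number, and then puts no restriction on standard $u$. This gives (b). The case $\alpha_j=\infty$ is trivial.

Condition (c) is again finite. Indeed, if a standard prefix of $z$ contains two letters $t$, then the exponent between them is standard. The later exponents decrease, so $z$ is standard. Hence a nonstandard $z$ has at most one standard prefix ending in $t$.

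Fix such an $i$. We must show that every atomic formula true of the $\alpha_j$ is true of the $\alpha_j^i$. Suppose $\alpha_j\cdot u=\alpha_l\cdot v$. If both sides are $\infty$, we use (b). Otherwise one of $\alpha_j,\alpha_l$ is the other followed by a standard word, and (c) gives $\alpha_j^iu=\alpha_l^iv$.

Suppose $R(\alpha_j\cdot u,\alpha_l\cdot v)$. We may assume that $\alpha_l^i\cdot v\neq\infty$, and then $\alpha_l\cdot v\neq\infty$ by (b). So $\alpha_ju$ is a node and a prefix of the node $\alpha_lv$. Either $\alpha_j$ and $\alpha_l$ differ by a standard suffix, or $\alpha_l=\alpha_jz$ with $z$ nonstandard and $u$ a prefix of $z$ that is empty or ends in $t$. In both cases (c) shows that $\alpha_j^iu$ is a prefix of $\alpha_l^iv$. Now (a) gives $R(\alpha_j^i\cdot u,\alpha_l^i\cdot v)$.
\end{proof}

\subsection{From structures to groups}

Let $C$ be the finite set of letters
\[
c_1,c_2,\qquad b^s_0,\dots,b^s_{99},\qquad b^t_0,\dots,b^t_{99},\qquad d_1,\dots,d_{100},
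\]
which we call \emph{constants}. Put $\rho(x,y)=xd_1\,yd_2\,xd_3\,yd_4\cdots xd_{99}\,yd_{100}$. For any structure $(X,s,t,R)$, let $\Gamma(X)$ be the group with generating set $X\sqcup C$ and the following relators:
\begin{itemize}
\item $(x\cdot f)\,b^f_0\;xb^f_1\;xb^f_2\cdots xb^f_{99}$, for $x\in X$ and $f\in\{s,t\}$;
\item $\rho(x,y)$, whenever $R(x,y)$ holds;
\item $(xc_1)^{101}$ and $(xc_2)^{103}$, for $x\in X$.
\end{itemize}
A homomorphism of structures induces a homomorphism of groups fixing $C$. If $X$ is finitely generated, so is $\Gamma(X)$, by the first family of relators.

The relators are positive words of length between $200$ and $206$, in which letters of $X$ alternate with constants. In a subword of length $4$, the constants determine the type of relator and the position, and the letters of $X$ then determine $x$ (and $y$). So:
\begin{itemize}
\item[(P)] a cyclic permutation of a relator or of its inverse is determined by its first four letters.
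\end{itemize}
Thus pieces have length at most $3$, and the presentation satisfies $C'(1/50)$. We use two classical facts \cite[Chapter V]{LS}. By Greendlinger's lemma, a nonempty reduced word that represents $1$ contains more than half of a relator; in particular $X$ injects into $\Gamma(X)$. By the torsion theorem, every element of finite order is conjugate to a power of some $xc_1$ or $xc_2$.

\begin{lemma}\label{embed}
If $Y$ is a substructure of $X^*$, then the natural map $\Gamma(Y)\to\Gamma(X)^*$ is injective.
\end{lemma}

\begin{proof}
A shortest word for a nontrivial element of $\Gamma(Y)$ is reduced and does not contain more than half of a relator of $\Gamma(Y)$. Any relator of $\Gamma(X^*)$ with a subword of length $4$ over $Y\cup C$ is a relator of $\Gamma(Y)$. So the word does not contain more than half of a relator of $\Gamma(X^*)$ either. By \L{}o\'s's theorem, almost all its coordinates are reduced and do not contain more than half of a relator of $\Gamma(X)$. They are therefore nontrivial.
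\end{proof}

\begin{lemma}\label{acyl}
The Cayley graph of $\Gamma(X)$ with respect to $X\cup C$ is hyperbolic, and the action of $\Gamma(X)$ on it is acylindrical and non-elementary.
\end{lemma}

\begin{proof}
The relators have bounded length and satisfy a linear isoperimetric inequality, so the graph is hyperbolic. In a hyperbolic space, an isometry that moves the ends of a geodesic a bounded amount moves all its points a bounded amount. So for acylindricity it suffices to prove the following. Given an integer $\varepsilon$, let $\gamma$ be a geodesic of length $\ell=105\varepsilon+104$. Then the number of elements $g$ that move both ends of $\gamma$ by at most $\varepsilon$ is bounded in terms of $\varepsilon$.

Let $\Omega$ consist of the vertices of $\gamma$ and of all relator cycles that share a path of length $4$ with $\gamma$. By (P), $|\Omega|\leq207(\ell+1)$. The action on vertices is free, so it is enough to show that $g\gamma$ meets $\Omega$. Suppose it does not.

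Take a reduced van Kampen diagram, with $V$ cells, for a geodesic quadrangle formed by $\gamma$, $g\gamma$ and two short sides of length at most $\varepsilon$. Cut its $1$-skeleton into arcs at the four corners and at the vertices of degree other than $2$. Only corners can have degree $1$, so Euler's formula gives at most $3V+5$ arcs. Interior arcs are pieces, of length at most $3$.

Since $g\gamma$ misses $\Omega$, each cell either has no edge on $g\gamma$, or has only arcs of length at most $3$ on $\gamma$. Also, at most half of the boundary of a cell lies on any one geodesic side. Hence at least half of the boundary of each cell consists of arcs of length at most $3$ and edges of the short sides. Counting these edges gives
\[
100V\leq 6(3V+5)+2\varepsilon ,
\]
so $V\leq\varepsilon+1$. Every edge of $\gamma$ lies on a cell or on a short side. Thus $\ell\leq103(\varepsilon+1)+2\varepsilon$, a contradiction.

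The same count, applied to a bigon between a reduced word in the constants and a geodesic, shows that the diagram has no cells. So reduced words in the constants are geodesic, and the action is non-elementary.
\end{proof}

It remains to recover $R$ inside $\Gamma(X)$. Let $\delta(y)$ be the formula
\[
(yc_1)^{101}=1\ \wedge\ (yc_2)^{103}=1,
\]
and put $w=c_1^{-1}c_2$.

\begin{lemma}\label{pants}
If $\Gamma(X)\models\delta(g)$, then $g=w^m\,x\,c_1w^{-m}c_1^{-1}$ for some $x\in X$ and $m\in\Z$.
\end{lemma}

\begin{proof}
By the torsion theorem, $u_i=gc_i$ is conjugate to $(x_ic_i)^{k_i}$ for some $x_i\in X$ and $k_i\in\Z$. Let $\chi:\Gamma(X)\to\Z/101$ send $c_1$ to $1$ and all other generators to $0$. Then $\chi(g)=\chi(u_2)=0$, so $k_1\equiv\chi(u_1)=1$ modulo $101$. Similarly $k_2\equiv1$ modulo $103$. Hence $u_i$ is conjugate to $x_ic_i$, and $u_1^{-1}u_2=w$.

We claim that $u_1,u_2$ lift to elements of the free group $F$ on $X\cup C$ with these same properties. They define a homomorphism from the fundamental group of a pair of pants to $\Gamma(X)$. Represent it by a picture over the presentation (see \cite{BP}) in which one boundary curve reads $w$ from the base point, and the other two read $(x_1c_1)^{-1}$ and $x_2c_2$. Choose such a picture with the least number $V$ of discs, and suppose $V\geq1$.

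No arc joins a disc to itself, because the relators are positive. At most $6$ arcs end on the boundary. So at least $(200V-6)/2\geq97V$ arcs join two distinct discs. Call two of these arcs parallel if they are linked by a chain of bigons containing no disc and no boundary curve. Keep one arc from each parallel class. The result is a graph on the sphere with $V$ vertices, no loops, and at most three faces of degree $2$. It has at most $3V$ edges by Euler's formula.

So some class contains four consecutive arcs. By (P), the two discs they join form a cancelling pair. Removing this pair changes the picture only inside a disc, and so does not change the homomorphism. This contradicts minimality. Hence $V=0$, and the picture defines the required lifts $\tilde u_1$ and $\tilde u_2=\tilde u_1w$.

Abelianizing $F$ shows that $x_1=x_2$; call this letter $x$. The elements $y=xc_1$ and $w$ belong to a basis of $F$, and $yw=xc_2$. In this basis write $\tilde u_1=w^mhyh^{-1}w^{-m}$, where $h$ does not begin with $w^{\pm1}$ or end with $y^{\pm1}$. Then $\tilde u_1w$ is conjugate to the cyclically reduced word $hyh^{-1}w$. It is also conjugate to $yw$, so $h=1$. Therefore $gc_1=w^mxc_1w^{-m}$.
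\end{proof}

Let $\widehat R(y,y')$ be the quantifier-free formula $\delta(y)\wedge\delta(y')\wedge\rho(y,y')=1$, with parameters in $C$.

\begin{lemma}\label{definable}
We have $\Gamma(X)\models\widehat R(g,g')$ if and only if $g,g'\in X$ and $X\models R(g,g')$.
\end{lemma}

\begin{proof}
One direction is given by the relators. For the other, write $g$ and $g'$ as in Lemma \ref{pants}, with letters $x,x'$ and exponents $m,m'$. In $\rho(g,g')$, consecutive letters of $X$ are separated by words of the form
\[
(c_1w^{-m}c_1^{-1})\,d_j\,w^{m'}\qquad\text{or}\qquad(c_1w^{-m'}c_1^{-1})\,d_j\,w^{m}.
\]
If $(m,m')\neq(0,0)$, all of these have reduced length at least $2$. Then the reduced form of $\rho(g,g')$ is nonempty and contains no subword of length $4$ of a relator, contrary to Greendlinger's lemma.

So $g=x$ and $g'=x'$. By Greendlinger's lemma again, $\rho(x,x')$ shares a subword of length $4$ with a relator. That relator can only be $\rho(x,x')$, and so $R(x,x')$ holds.
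\end{proof}

\subsection{The counterexample}

\begin{theorem}[Groves--Hull {\cite[Theorem B]{GH}}]\label{GHthm}
Let $\Gamma$ act acylindrically and non-elementarily on a hyperbolic geodesic space. Suppose that the following holds for every group $H$ with a finite generating set $S$, and every sequence of homomorphisms $\phi_i:H\to\Gamma$ with
\[
\lim\nolimits_\omega\ \inf_p\ \max_{a\in S}\ d(p,\phi_i(a)p)<\infty :
\]
the kernel of the induced map $\phi_\infty:H\to\Gamma^*$ is contained in $\ker\phi_i$ for almost all $i$. Then $\Gamma$ is equationally noetherian.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{D}]
Let $\Gamma=\Gamma(X_1)$ and $M=\Gamma(X_0)$. Both groups are finitely generated.

We apply Theorem \ref{GHthm} to the action in Lemma \ref{acyl}. Let $(\phi_i)$ be a sequence as in that theorem. After conjugating the $\phi_i$, which does not change any of the kernels, we may assume that the elements $\phi_i(a)$, $a\in S$, have bounded length for almost all $i$. Then, for almost all $i$, they are given by fixed words in the constants and in letters $\alpha_1^i,\dots,\alpha_k^i\in X_1$.

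Let $Y\leq X_1^*$ be generated by the elements $\alpha_j=(\alpha_j^i)_i$. By Lemma \ref{embed}, we may regard $\phi_\infty$ as a map to $\Gamma(Y)$. By Lemma \ref{treenoeth}, for almost all $i$ there is a homomorphism $\Gamma(Y)\to\Gamma$ that fixes $C$ and takes $\alpha_j$ to $\alpha_j^i$. Its composition with $\phi_\infty$ is $\phi_i$. Hence $\Gamma$ is equationally noetherian.

By Lemmas \ref{mutual} and \ref{embed}, each of $\Gamma$ and $M$ embeds over $C$ in the ultrapower of the other. So $M\in\K(\Gamma)$, and the tuple $C$ has the same universal type in both groups.

Suppose that $N$ is an amalgam of $(\Gamma,C)$ and $(M,C)$. Let $o_1,o_0\in N$ be the images of $o\in X_1$ and $o\in X_0$. By (\ref{tops}) and Lemma \ref{definable}, the universal statements
\begin{gather*}
\neg\widehat R(o_1,o_1),\qquad\forall y\,\bigl(\widehat R(y,y)\to\widehat R(o_1,y)\bigr),\\
\widehat R(o_0,o_0),\qquad\forall x\,\bigl(\widehat R(x,o_0)\to x=o_0\bigr)
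\end{gather*}
all hold in $N$. The second and third give $\widehat R(o_1,o_0)$, and then the fourth gives $o_1=o_0$. Now the first and third contradict each other.
\end{proof}

\section{Further remarks and open questions}

For arbitrary groups even joint embedding can fail.

\begin{lemma}
There is a finitely presented group $\Gamma$ such that $\K(\Gamma)$ does not have the $\forall$-JEP.
\end{lemma}

\begin{proof}
Let $\Gamma$ be Higman's finitely presented group containing all finitely presented groups. It satisfies every existential sentence that is true in some group, so $\Gamma\times\Z$ and $\Gamma*\Z$ belong to $\K(\Gamma)$. A $\forall$-extension of $\Gamma\times\Z$ has nontrivial centre. In a $\forall$-extension of $\Gamma*\Z$, the generators of $\Gamma*\Z$ have trivial centralizer. No group is both.
\end{proof}

\noindent{\bf Questions:}
\begin{itemize}
\item Is every hyperbolic group quantifier-free stable? By Theorem \ref{stableAP}, this would make $\K(\Gamma)$ strong for all hyperbolic $\Gamma$.
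\item Does $\K(\Gamma)$ have the $\forall$-JEP for every finitely generated equationally noetherian group $\Gamma$? The obstruction in Theorem \ref{D} uses parameters.
\item By Theorem \ref{A}, the universal type of a tuple of $G$ determines its complete type. Is every formula equivalent in $G$ to a Boolean combination of universal formulas?
\item Is the first-order theory of $G$ stable?
\end{itemize}

\end{document}
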